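\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\StrongLP}{\textnormal{\textsc{StrongLP}}}
\newcommand{\LR}{\textnormal{\textsc{LR}}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\StrongLP}}
\newcommand{\OPT}{\mathrm{OPT}_{\mathrm{mig}}}
\newcommand{\OPTnm}{\mathrm{OPT}_{\mathrm{nonmig}}}

\title{A Short Proof of the Bounds on the Benefit of Migration\\
on Unrelated Machines and under Restricted Assignment}
\author{Claude}
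\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Preemptive throughput maximization asks for a heaviest set of jobs that can be
completed within their time windows on parallel machines. Karakostas and
Kolliopoulos recently bounded the gain from letting jobs migrate between
machines. For $n$ jobs, each of which fits into its window on every eligible
machine, the gain is a factor $O(\sqrt n)$ on unrelated machines and
$O(\log n)$ under restricted assignment, and both bounds are tight. We give a
short, self-contained proof of their two main theorems, with smaller constants.
A single local-ratio algorithm achieves both bounds against their linear
relaxation, without solving it. The main idea is to confine each job to those
elementary intervals of its window that are not much shorter than its slack.
\end{abstract}

\tableofcontents

%=====================================================================
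\section{Introduction}
%=====================================================================

An instance of throughput maximization has $n$ jobs and $m$ machines. Job $j$
comes with a weight $w_j$, a \emph{window} $K_j$ of length $L_j$, and a
processing time $p_{ij}\le L_j$ on each machine $i$ that is eligible for it.
The difference $s_{ij}=L_j-p_{ij}$ is its \emph{slack} on $i$. This is the
setting of \emph{unrelated machines}; \emph{restricted assignment} is the case
in which $p_{ij}$ does not depend on the eligible machine $i$. We want to
complete jobs of maximum total weight inside their windows. Preemption is free,
but no job may occupy two machines simultaneously. Write $\OPT$ for the optimum
when a job may be spread over several machines, and $\OPTnm$ for the optimum
when it may not.

Karakostas and Kolliopoulos \cite{KK} determined the worst-case ratio
$\OPT/\OPTnm$: it is $\Theta(\sqrt n)$ on unrelated machines and
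$\Theta(\log n)$ under restricted assignment. Their main theorems are the two
upper bounds. They round any solution of value $W$ of a relaxation, the
$\StrongLP$, in deterministic polynomial time to a nonmigratory schedule of
weight at least $W/(246\sqrt n+49152)$ and $W/(170\log n+410)$, respectively
\cite[Theorems 1.1 and 1.4]{KK}.

There are two reasons to look for another proof.
\begin{enumerate}[label=(\arabic*)]
\item The proof in \cite{KK}, the only one we know of, is long. Each setting has
its own algorithm, with three classes of jobs and a different rounding for each
class. The tools include a derandomized greedy algorithm, a partition into
groups and ladders, a recursion on shifted geometric grids, and a dynamic
program that is analyzed through alphabetic codes.
\item Those algorithms start from a solution of the $\StrongLP$. It is natural
to ask whether the guarantees can be reached without one.
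\end{enumerate}

\subsection{Results and techniques}

We prove both theorems with one algorithm, Algorithm~\LR{} of
Section~\ref{sec:alg}. It is deterministic, runs in polynomial time, and reads
only the instance. Its guarantee therefore holds against all $\StrongLP$
solutions at once.

\begin{theorem}[Unrelated machines]\label{thm:unrelated}
If an instance on unrelated machines with $n$ jobs has a $\StrongLP$ solution of
value $W$, then Algorithm~\LR{} returns a nonmigratory schedule of weight at
least
\[
 \frac{W}{150\sqrt n+36002}.
\]
\end{theorem}

\begin{theorem}[Restricted assignment]\label{thm:ra}
If a restricted-assignment instance with $n$ jobs has a $\StrongLP$ solution of
value $W$, then Algorithm~\LR{} returns a nonmigratory schedule of weight at
least
\[
 \frac{W}{144\log n+392}.
\]
\end{theorem}

\begin{corollary}[The benefit of migration]\label{cor:main}
Let $\kappa=150\sqrt n+36002$ on unrelated machines and $\kappa=144\log n+392$
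under restricted assignment. Then
\[
 \OPT\ \le\ \OPTLP\ \le\ \kappa\,\OPTnm ,
\]
and Algorithm~\LR{} is a $\kappa$-approximation algorithm for the migratory
problem.
\end{corollary}

For every $n$, these statements imply the two main theorems of \cite{KK} and
their corollaries. The proofs use no outside result. The matching lower bounds
are separate constructions \cite{KK,MZ}, which we do not repeat.

\paragraph{Techniques.}
The endpoints of the windows cut time into fewer than $2n$ \emph{elementary
intervals}. On machine $i$, we let job $j$ use only the elementary intervals of
its window that have length at least $s_{ij}/(4n)$. They form its
\emph{support}, and discarding the others costs at most half of the slack.
Supports may have many holes, but they behave almost like intervals: in a
suitable order, three elementary intervals detect all later supports that meet a
given one. A standard local-ratio algorithm therefore comes within a factor
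$O(\rho)$ of every fractional assignment of jobs to machines that puts load at
most $\rho$ on each elementary interval of each machine.

It remains to show that such an assignment exists, and this part need not be
algorithmic. If the slack is at least a polynomially small fraction of the
window, the LP values themselves have load $O(\log n)$, by a harmonic integral.
The other jobs are \emph{tight}. Tight jobs that share an elementary interval
can be assigned with total load $O(1)$, by averaging the LP over a constant
number of intervals around it. We call such a set a \emph{group}. On unrelated
machines, we remove groups of size $\Omega(\sqrt n)$ while there are any, and
put each remaining job on a machine where it has much slack. Under restricted
assignment, a three-element separator yields groups such that only $O(\log n)$
of them use any one elementary interval.

\subsection{Related work}

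\paragraph{The power of migration.}
On identical machines, Kalyanasundaram and Pruhs \cite{KP} showed that $6m-5$
machines without migration can do the work of $m$ machines with migration. Megow
and Zondervan \cite{MZ} reduced this number to the optimal $2m-1$. Their proof
also uses small separators, there in the conflict graph of a schedule. We refer
to \cite{KK} for the complexity of the problem and for online results.

\paragraph{Ideas taken from Karakostas and Kolliopoulos.}
The relaxation is that of \cite{KK}. So are the ideas of averaging it over a
\emph{witness} interval, of removing very short intervals from a window to get a
support, of keeping a \emph{reserve machine} with large slack, and of balancing
large groups against the remaining jobs at size $\sqrt n$. Our mean slack is a
variant of their \emph{deficit}. What we add is the definition of supports by a
length threshold, the reduction of both theorems to a load bound, and the
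observation that one elementary interval is enough to define a group.

\paragraph{Local ratio.}
Algorithm~\LR{} follows the scheme of Bar-Noy, Bar-Yehuda, Freund, Naor and
Schieber \cite{BBFNS}, including their split into wide and narrow jobs; see also
Berman and DasGupta \cite{BD}. Comparing a local-ratio solution with a
fractional one is the idea of fractional local ratio \cite{BHNSS}. Orders in
which the later neighbors of each vertex are covered by few cliques are studied
by Ye and Borodin \cite{YB}.

\paragraph{Bottomless rectangles.}
Draw an elementary interval as a point, with its position and its negated length
as coordinates. A support is then the set of points in a bottomless rectangle.
Lemma~\ref{lem:anchors} is close in spirit to the use of vertex rankings for
online hitting sets by Even and Smorodinsky \cite{ES}, and to the logarithmic
bound for bottomless rectangles of De, Singh and T\'oth \cite{DST}. Its proof is
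essentially a centroid decomposition of a Cartesian tree \cite{Vu}.

\subsection{Organization of the paper}

Sections~\ref{sec:model} and~\ref{sec:lp} fix the model and the relaxation.
Section~\ref{sec:alg} gives the algorithm and bounds its loss by the load of a
fractional assignment. Sections~\ref{sec:big} and~\ref{sec:witness} construct
the two kinds of assignment that both settings use. Parts~\ref{part:unrelated}
and~\ref{part:ra} combine them as follows.

\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
setting & jobs & assignment & load\\
\midrule
unrelated machines & not tight & scaled LP values & $600\,n^{1/4}$\\
 & tight, in large groups & witnesses & $5\sqrt n$\\
 & tight, remaining & reserve machines & $5\sqrt n$\\
\midrule
restricted assignment & not tight & LP values & $12\log n+49$\\
 & tight & witnesses & $12\log n+16$\\
\bottomrule
\end{tabular}
\end{center}

%=====================================================================
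\section{Model}\label{sec:model}
%=====================================================================

\begin{definition}[Instances]
There are $n\ge1$ jobs and $m$ machines. Job $j$ has a weight $w_j\ge0$, a
window $K_j=[r_j,d_j)$ of length $L_j>0$, and a nonempty set $\Gamma(j)$ of
eligible machines. By a \emph{pair} we always mean $(i,j)$ with
$i\in\Gamma(j)$. It has a processing time $p_{ij}>0$ and slack
$s_{ij}=L_j-p_{ij}$. All numbers are rational. Under \emph{restricted
assignment}, all pairs of a job $j$ have the same processing time $p_j$ and the
same slack $s_j$.
\end{definition}

As in \cite{KK}, we work under the following assumption.

\begin{assumption}\label{asm}
Every pair satisfies $p_{ij}\le L_j$.
\end{assumption}

\begin{definition}[Schedules]
A \emph{schedule} gives each pair $(i,j)$ a finite union $\Pi_{ij}\subseteq K_j$
of half-open intervals. Distinct pairs that share a machine or a job must
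receive disjoint sets. Job $j$ is \emph{completed} if
$\sum_i|\Pi_{ij}|/p_{ij}\ge1$, and the \emph{weight} of the schedule is that of
its completed jobs. The schedule is \emph{nonmigratory} if each completed job
uses only one machine.
\end{definition}

An \emph{elementary interval} is a half-open interval between two consecutive
distinct endpoints of windows. The set $\D$ of elementary intervals has fewer
than $2n$ members, and each window is a union of consecutive members. For an
interval or a set of disjoint intervals, $|\cdot|$ is the total length. We write
$\log$ for the binary logarithm and $\ln$ for the natural one.

%=====================================================================
\section{The \texorpdfstring{\StrongLP}{StrongLP}}\label{sec:lp}
%=====================================================================

This section recalls the relaxation of \cite{KK} and rewrites it in terms of
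rates. There is a variable $z_j\in[0,1]$ for each job, and a variable
$y_{ij\Delta}\ge0$ for each pair $(i,j)$ and each elementary interval
$\Delta\subseteq K_j$. All other $y_{ij\Delta}$ are zero. The program is
\begin{align*}
 \max\quad&\sum_jw_jz_j\\
 \text{s.t.}\quad
 &\sum_{i\in\Gamma(j)}\sum_\Delta y_{ij\Delta}/p_{ij}=z_j&&\text{for all }j,\\
 &\sum_jy_{ij\Delta}\le|\Delta|&&\text{for all }i,\Delta,\\
 &\sum_iy_{ij\Delta}\le z_j|\Delta|&&\text{for all }j,\Delta.
\end{align*}
Its optimum is denoted by $\OPTLP$.

\begin{lemma}[Relaxation]\label{lem:valid}
$\OPT\le\OPTLP$.
\end{lemma}

\begin{proof}
In a given schedule, delete the jobs that are not completed, and stop every
other job at the moment it is completed. Let $z$ be the indicator vector of the
completed jobs and let $y_{ij\Delta}=|\Pi_{ij}\cap\Delta|$. All constraints
hold, and the value equals the weight of the schedule.
\end{proof}

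For the analysis, fix a feasible solution $(y,z)$ of value $W$. Define the
\emph{rate} $u_{ij}(t)=y_{ij\Delta}/|\Delta|$ for $t\in\Delta\in\D$, and
$u_{ij}(t)=0$ at all other times. Then $u_{ij}$ vanishes outside $K_j$. With
$x_{ij}=p_{ij}^{-1}\int u_{ij}(t)\,dt$, the constraints become
\begin{equation}\label{eq:rates}
 \sum_ix_{ij}=z_j,\qquad \sum_ju_{ij}(t)\le1,\qquad \sum_iu_{ij}(t)\le z_j .
\end{equation}
A job is \emph{active} if $z_j>0$. Its \emph{mean slack} is then the weighted
average
\[
 \bar s_j=\frac1{z_j}\sum_ix_{ij}s_{ij}.
\]

\begin{lemma}[Processing in an interval]\label{lem:busy}
If $j$ is active and $X\subseteq K_j$ is an interval, then
\[
 \sum_i\int_Xu_{ij}(t)\,dt\ \ge\ z_j\bigl(|X|-\bar s_j\bigr).
\]
\end{lemma}

\begin{proof}
Over the whole window, the sum of the integrals is
$\sum_ix_{ij}(L_j-s_{ij})=z_j(L_j-\bar s_j)$. By the last inequality of
\eqref{eq:rates}, the times outside $X$ contribute at most $z_j(L_j-|X|)$.
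\end{proof}

%=====================================================================
\section{Supports and the algorithm}\label{sec:alg}
%=====================================================================

This section defines the algorithm and reduces both theorems to the existence of
a fractional assignment of small load.

\subsection{Supports}

For a job $j$ and a number $s\in[0,L_j]$, let
\[
 Y_j(s)=\bigl\{\Delta\in\D:\ \Delta\subseteq K_j,\ |\Delta|\ge s/(4n)\bigr\}.
\]
Fewer than $2n$ elementary intervals of $K_j$ are left out, so
$|Y_j(s)|\ge L_j-s/2>0$. We also record that these sets are closed upward:
\begin{equation}\label{eq:up}
 \Delta\in Y_j(s),\quad \Delta'\in\D,\quad \Delta'\subseteq K_j,\quad
 |\Delta'|\ge|\Delta|\qquad\Longrightarrow\qquad\Delta'\in Y_j(s).
\end{equation}

\begin{definition}[Supports and heights]
The \emph{support} of a pair $(i,j)$ is $Y_{ij}=Y_j(s_{ij})$, and its
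\emph{height} is $a_{ij}=\min\{1,\,2p_{ij}/|Y_{ij}|\}$. The pair is \emph{wide}
if $a_{ij}=1$, and \emph{narrow} otherwise.
\end{definition}

Since $|Y_{ij}|\ge L_j-s_{ij}/2=(L_j+p_{ij})/2$, we have
\begin{equation}\label{eq:height}
 p_{ij}\le|Y_{ij}|\qquad\text{and}\qquad a_{ij}\le4p_{ij}/L_j .
\end{equation}

Rank the elementary intervals by length, longer ones higher, and break ties in a
fixed way. The \emph{peak} of a job is the highest-ranked elementary interval in
its window. Fix a linear order $<$ on the pairs in which the rank of the peak of
the job never decreases.

\begin{lemma}[Three guards]\label{lem:guards}
For every pair $(i,j)$ there are at most three elementary intervals, its
\emph{guards}, such that $Y_{ih}$ contains a guard whenever $(i,h)>(i,j)$ and
$Y_{ih}\cap Y_{ij}\ne\varnothing$.
\end{lemma}

\begin{proof}
The guards are the peak $P$ of $j$ and, where they exist, the nearest elementary
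intervals $P^-$ to its left and $P^+$ to its right that rank higher than $P$.
The latter two lie outside $K_j$. Let $\Delta\in Y_{ih}\cap Y_{ij}$. Every guard
is at least as long as $\Delta$, so by \eqref{eq:up} it suffices to find a guard
inside $K_h$.

If the peak of $h$ is $P$, we are done. Otherwise it ranks higher than $P$, so
it lies outside $K_j$, say to the right. Then $P^+$ exists and lies between
$\Delta$ and the peak of $h$, possibly being that peak. As $K_h$ is an interval
containing both, it contains $P^+$.
\end{proof}

\subsection{The algorithm}

For a pair $f=(i,j)$ we write $w_f=w_j$, $a_f=a_{ij}$ and $Y_f=Y_{ij}$. For
pairs $e\le f$ let
\[
 c(e,f)=\begin{cases}
 1&\text{if $e$ and $f$ have the same job,}\\
 a_f&\text{if they have different jobs, the same machine, and }
      Y_e\cap Y_f\ne\varnothing,\\
 0&\text{otherwise.}
 \end{cases}
\]

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
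\smallskip
\textbf{Algorithm} \LR

Perform the following steps once using only the wide pairs and once using only
the narrow pairs. Return the heavier of the two schedules.
\begin{enumerate}[label=\arabic*.,itemsep=2pt,topsep=4pt]
\item \emph{Values.} For the pairs $f$ in increasing order, set
$v_f=\max\bigl\{0,\ w_f-\sum_{e<f}c(e,f)\,v_e\bigr\}$.
\item \emph{Selection.} Start with $S=\varnothing$. For the pairs $e$ in
decreasing order, add $e$ to $S$ if $v_e>0$ and $\sum_{f\in S}c(e,f)<1$.
\item \emph{Schedule.} On each machine $i$ and in each $\Delta\in\D$, run the
jobs $j$ with $(i,j)\in S$ and $\Delta\in Y_{ij}$ one after another, each for
the fraction $p_{ij}/|Y_{ij}|$ of $\Delta$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}[Feasibility]\label{lem:feasible}
Each of the two runs takes polynomial time and produces a nonmigratory schedule
of weight $w(S)=\sum_{f\in S}w_f$.
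\end{lemma}

\begin{proof}
Step~2 selects at most one pair of each job, and Step~3 gives a selected pair
$(i,j)$ total time $p_{ij}$ inside $K_j$. We must check that the fractions
requested on a machine $i$ in an elementary interval $\Delta$ add up to at most
$1$. Among the selected pairs that make such a request, let $e$ be the last one
added to $S$. By the test in Step~2, the others have total height less than $1$.
In the wide run there are thus no others, and \eqref{eq:height} applies. In the
narrow run the total height, including that of $e$, is less than $2$, and each
pair requests half of its height.

The number of arithmetic operations is polynomial. Moreover $0\le v_f\le w_f$,
and by induction $v_f$ becomes an integer when multiplied by the denominators of
all weights and of all $a_e$ with $e\le f$. So all numbers have polynomial
length.
\end{proof}

\subsection{The weight of the schedule}

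\begin{definition}[Covers and load]
A nonnegative vector $\xi=(\xi_{ij})$ indexed by the pairs is a \emph{cover} of
a set $J$ of jobs if $\sum_i\xi_{ij}\ge z_j$ for all $j\in J$. Its \emph{load
at} $(i,\Delta)$ is
\[
 \sum_{j:\ \Delta\in Y_{ij}}a_{ij}\,\xi_{ij},
\]
and its \emph{load} is the maximum of this quantity over all machines $i$ and
all $\Delta\in\D$.
\end{definition}

A sum of covers is a cover of the union of their job sets, and its load is at
most the sum of their loads.

\begin{theorem}[Rounding a cover]\label{thm:round}
If the active jobs have a cover of load at most $\rho$, then Algorithm~\LR{}
returns a schedule of weight at least $W/(2+6\rho)$.
\end{theorem}

\begin{proof}
Decrease the entries of the cover $\xi$ until $\sum_i\xi_{ij}=z_j$ for every
job. This does not increase the load, and now $W=\sum_fw_f\xi_f$, summed over
all pairs. Consider one of the two runs, and let $e$ and $f$ range over its
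pairs. Since $c(f,f)=1$, Step~1 gives
\begin{equation}\label{eq:values}
 w_f\ \le\ \sum_{e\le f}c(e,f)\,v_e,\qquad\text{with equality if }v_f>0 .
\end{equation}

\noindent\emph{The selected pairs.} Every $f\in S$ has $v_f>0$, so
\[
 w(S)\ =\ \sum_ev_e\sum_{f\in S,\ f\ge e}c(e,f)\ \ge\ \sum_ev_e .
\]
Indeed, if $v_e>0$, then the inner sum is at least $1$, either because $e\in S$
or because $e$ failed the test in Step~2.

\noindent\emph{The cover.} Fix $e=(i,j)$ and consider
$\sum_{f\ge e}c(e,f)\,\xi_f$. The pairs of job $j$ contribute at most
$z_j\le1$. Any other nonzero term equals $a_f\xi_f$ for a pair $f$ on machine
$i$ whose support contains a guard of $e$, by Lemma~\ref{lem:guards}. These
terms add up to at most $3\rho$. Hence, by \eqref{eq:values},
\[
 \sum_fw_f\xi_f\ \le\ \sum_ev_e\sum_{f\ge e}c(e,f)\,\xi_f
 \ \le\ (1+3\rho)\sum_ev_e\ \le\ (1+3\rho)\,w(S).
\]
Adding these inequalities for the two runs shows that $W$ is at most
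$2(1+3\rho)$ times the larger of the two weights.
\end{proof}

%=====================================================================
\section{Big slack}\label{sec:big}
%=====================================================================

On pairs whose slack is not too small, the LP values already have small load.
For $\delta\in(0,1]$, let $x^\delta_{ij}=x_{ij}$ if $s_{ij}\ge\delta L_j$, and
$x^\delta_{ij}=0$ otherwise.

\begin{lemma}[Load of the LP values]\label{lem:big}
The vector $x^\delta$ has load at most $4+8\ln(4n/\delta)$.
\end{lemma}

\begin{proof}
Fix a machine $i$ and an elementary interval $\Delta=[\alpha,\beta)$, and put
$M=4n/\delta$. Let $J$ be the set of jobs with $\Delta\in Y_{ij}$ and
$s_{ij}\ge\delta L_j$. Every $j\in J$ has $L_j\le s_{ij}/\delta\le M|\Delta|$.

Let $D(t)=\max\{\beta,t\}-\min\{\alpha,t\}$ be the length of the convex hull of
$\Delta\cup\{t\}$. If $j\in J$ and $u_{ij}(t)>0$, then $K_j$ contains $\Delta$
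and $t$, so $D(t)\le L_j\le M|\Delta|$. By \eqref{eq:height} and
\eqref{eq:rates},
\[
 \sum_{j\in J}a_{ij}x_{ij}
 \ \le\ 4\int\sum_{j\in J}\frac{u_{ij}(t)}{L_j}\,dt
 \ \le\ 4\int_{D(t)\le M|\Delta|}\frac{dt}{D(t)}
 \ =\ 4\,(1+2\ln M).
\]
In the last integral, $\Delta$ contributes $1$ and each side of $\Delta$
contributes $\ln M$.
\end{proof}

%=====================================================================
\section{Witnesses}\label{sec:witness}
%=====================================================================

This section treats jobs of small mean slack. It depends on an integer $R\ge1$,
which will be $8$ in Part~\ref{part:unrelated} and $1$ in Part~\ref{part:ra}.
Put
\[
 q=(16n)^{1/R}>1 .
\]

\begin{definition}[Tight jobs, cores and groups]
An active job $j$ is \emph{tight} if $4q\,\bar s_j\le L_j$, and \emph{loose}
otherwise. The \emph{core} of a tight job is the nonempty set
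$C_j=Y_j(\bar s_j)$. A \emph{group} is a set of tight jobs whose cores have a
common member.
\end{definition}

The common member may be too short for Lemma~\ref{lem:busy} to say anything
about it. However, it is too short by at most a polynomial factor, and for each
job of the group one of $R+1$ fixed lengths will do.

\begin{lemma}[Covering a group]\label{lem:group}
Every group $G$ has a cover $\xi$ that vanishes on the jobs outside $G$ and
satisfies $\sum_j\xi_{ij}\le\frac43(2R+1)$ for every machine $i$. In particular,
its load is at most $\frac43(2R+1)$.
\end{lemma}

\begin{proof}
Let $\Delta=[\alpha,\beta)$ belong to all cores of the group, and put
$\ell_k=q^k|\Delta|$ for $k=0,\dots,R$.

\noindent\emph{The witness of a job.} Let $j\in G$. Since $\Delta\in C_j$, we
have $\ell_R=16n|\Delta|\ge4\bar s_j$. Let $k=k(j)$ be the least index with
$\ell_k\ge4\bar s_j$. Then $\ell_k\le L_j$: for $k=0$ because
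$\Delta\subseteq K_j$, and for $k\ge1$ because
$\ell_k=q\ell_{k-1}<4q\bar s_j\le L_j$. So there is an interval $X_j$ of length
$\ell_k$ with $\Delta\subseteq X_j\subseteq K_j$, the \emph{witness} of $j$. Set
\[
 \xi_{ij}=\frac4{3\ell_k}\int_{X_j}u_{ij}(t)\,dt .
\]
As $|X_j|-\bar s_j\ge\frac34\ell_k$, Lemma~\ref{lem:busy} gives
$\sum_i\xi_{ij}\ge z_j$.

\noindent\emph{The total on a machine.} All witnesses of length $\ell_k$ lie in
$[\beta-\ell_k,\alpha+\ell_k]$, an interval of length $2\ell_k-|\Delta|$. Since
$\sum_ju_{ij}(t)\le1$,
\[
 \sum_{j\in G:\ k(j)=k}\xi_{ij}\ \le\ \frac43\cdot\frac{2\ell_k-|\Delta|}{\ell_k}.
\]
The right side is $\frac43$ for $k=0$ and less than $\frac83$ for each
$k=1,\dots,R$. Summing over $k$ gives the first claim. The second follows
because heights are at most $1$.
\end{proof}

%=====================================================================
\part{Unrelated machines}\label{part:unrelated}
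%=====================================================================

\section{Proof of the unrelated-machine theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
Take $R=8$, so that $q^8=16n$ and $q^2=2n^{1/4}$. We cover the active jobs in
three parts.

\noindent\emph{Loose jobs.} Let $\delta=1/(8q)$. A loose job has
$\bar s_j>2\delta L_j$, and all its slacks are at most $L_j$. Therefore
\[
 2\delta L_jz_j\ <\ \sum_ix_{ij}s_{ij}\ \le\ \delta L_jz_j+L_j\sum_ix^\delta_{ij},
\]
so $x^\delta/\delta$ is a cover of the loose jobs. We have $4n/\delta=2q^9$ and
$\ln q\le3q/8$. By Lemma~\ref{lem:big}, the load of this cover is at most
\[
 8q\,(4+8\ln2+72\ln q)\ \le\ 8q\,(10+27q)\ \le\ 296\,q^2\ \le\ 600\,n^{1/4}.
\]

\noindent\emph{Large groups.} While some elementary interval belongs to the
cores of at least $5\sqrt n$ remaining tight jobs, remove these jobs as one
group. At most $\sqrt n/5$ groups are removed. By Lemma~\ref{lem:group}, each
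has a cover of load at most $68/3<25$, so together they have a cover of load at
most $5\sqrt n$.

\noindent\emph{The remaining tight jobs.} Since $\bar s_j$ is an average, each
remaining job $j$ has an eligible machine $i$ with $s_{ij}\ge\bar s_j$, its
\emph{reserve machine}. Put $\xi_{ij}=z_j\le1$ on this pair and $0$ on the other
pairs of $j$. For the reserve machine we have $Y_{ij}\subseteq C_j$, and every
elementary interval belongs to fewer than $5\sqrt n$ of the remaining cores. So
this cover has load at most $5\sqrt n$.

\noindent\emph{Combining.} By the inequality of arithmetic and geometric means,
$600\,n^{1/4}\le15\sqrt n+6000$. The sum of the three covers thus has load at
most $\rho=25\sqrt n+6000$. Theorem~\ref{thm:round} applies with
$2+6\rho=150\sqrt n+36002$.
\end{proof}

%=====================================================================
\part{Restricted assignment}\label{part:ra}
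%=====================================================================

\section{Anchors}

Under restricted assignment $\bar s_j=s_j$, so all supports of a tight job equal
its core. The cover of a group then loads only the elementary intervals in the
cores of its members. This section forms groups so that few of them use any one
elementary interval.

\begin{lemma}[Anchors]\label{lem:anchors}
Let $E\subseteq\D$ have $N\ge1$ members, and let $J$ be a set of tight jobs with
$C_j\subseteq E$ for all $j\in J$. One can choose an \emph{anchor} $A_j\in C_j$
for each $j\in J$ so that, for every $\Delta\in\D$, the jobs with
$\Delta\in C_j$ have at most $3\log N+1$ distinct anchors.
\end{lemma}

\begin{proof}
We use induction on $N$. The case $N=1$ is trivial, so let $N\ge2$.

\noindent\emph{Valleys.} List $E$ from left to right. A \emph{valley} is a
nonempty run $V$ of consecutive members of the list whose neighbors in the list,
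of which there are at most two, are at least as long as every member of $V$.
Suppose that a core $C_j$ with $j\in J$ meets a valley $V$ and contains no
neighbor of $V$. By \eqref{eq:up}, the window $K_j$ contains no neighbor of $V$
either. Since $K_j$ is an interval and $C_j\subseteq E$, it follows that
$C_j\subseteq V$.

\noindent\emph{A separator.} The whole list is a valley, so there is an
inclusion-minimal valley $V$ with more than $N/2$ members. Let $P$ be a longest
member of $V$, and let $V^-$ and $V^+$ be the parts of $V$ strictly to the left
and to the right of $P$. Each of these is empty or a valley, so by minimality it
has at most $N/2$ members. Let $Z$ consist of $P$ and the neighbors of $V$, and
let $V^0=E\setminus(V\cup Z)$, which has fewer than $N/2$ members. The neighbors
of $V^-$ and of $V^+$ belong to $Z$. By the previous paragraph, every core that
misses $Z$ is therefore contained in one of the three disjoint sets $V^-$, $V^+$
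and $V^0$.

\noindent\emph{Recursion.} Give each job whose core meets $Z$ an anchor in
$C_j\cap Z$. For the other jobs, apply the induction hypothesis to each nonempty
set among $V^-,V^+,V^0$ and the jobs whose cores it contains. An elementary
interval $\Delta$ belongs to at most one of these sets. Hence the jobs with
$\Delta\in C_j$ have at most three anchors in $Z$ and at most $3\log(N/2)+1$
others, which makes at most $3\log N+1$.
\end{proof}

\section{Proof of the restricted-assignment theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ra}]
Take $R=1$, so that $q=16n$.

\noindent\emph{Loose jobs.} Let $\delta=1/(64n)$. Every pair of a loose job has
slack $s_j>\delta L_j$, so $x^\delta$ is a cover of the loose jobs. By
Lemma~\ref{lem:big}, its load is at most $4+8\ln(256n^2)\le12\log n+49$.

\noindent\emph{Tight jobs.} Apply Lemma~\ref{lem:anchors} to $E=\D$ and all
tight jobs. The jobs with a given anchor form a group. By
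Lemma~\ref{lem:group}, this group has a cover of load at most $4$ that vanishes
on all other jobs. Add these covers. Since $Y_{ij}=C_j$, a group contributes to
the load at $(i,\Delta)$ only if $\Delta$ is in the core of one of its members.
There are at most $3\log(2n)+1=3\log n+4$ such groups. So the sum is a cover of
the tight jobs with load at most $12\log n+16$.

\noindent\emph{Combining.} The active jobs have a cover of load at most
$\rho=24\log n+65$. Theorem~\ref{thm:round} applies with
$2+6\rho=144\log n+392$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorems~\ref{thm:unrelated} and~\ref{thm:ra} with $W=\OPTLP$, and use
Lemmas~\ref{lem:valid} and~\ref{lem:feasible}.
\end{proof}

\begin{remark}[Jobs that do not fit]
As in \cite{KK}, the bound for restricted assignment does not need
Assumption~\ref{asm}. By \eqref{eq:rates},
$p_jz_j=\sum_i\int u_{ij}(t)\,dt\le L_jz_j$, so a job with $p_j>L_j$ is never
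active. If we ignore the pairs of such jobs and keep $n$ and $\D$ as they are,
the algorithm and its analysis are unchanged.
\end{remark}

%=====================================================================
\section{Conclusion}
%=====================================================================

Both upper bounds of \cite{KK} follow from one local-ratio algorithm on supports
that are fixed in advance. The two analyses differ mainly in how the tight jobs
are grouped. When the support of a job is the same on all its machines, a
separator keeps the groups apart and the load is logarithmic. Otherwise we only
count groups, and the load is of order $\sqrt n$.

The open problems of \cite{KK} remain open. In particular, we do not know
whether $\OPT/\OPTnm=O(\log m)$ under restricted assignment. Our proof depends
on $n$ through the threshold that defines the supports and through the depth of
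the recursion in Lemma~\ref{lem:anchors}. A bound in terms of $m$ along these
lines would have to remove both dependencies.

\section*{AI statement}

The proofs and the text of this paper were produced by an AI model. They have
not been checked by a human referee or by a proof assistant.

\end{document}
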